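\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{property}[theorem]{Property}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hull}{\operatorname{hull}}

\title{Counting Regular Triangulations of Planar Point Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A triangulation of a point set is regular if it is a weighted Delaunay triangulation. The regular triangulations are the vertices of the secondary polytope.
We show that counting them is \#P-complete in the plane, even for points in general position with two convex layers and polynomially bounded integer coordinates. The same holds for the facets of the secondary polytope.
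Our reduction has linear size. Under the counting exponential time hypothesis, both problems therefore take time $2^{\Theta(n)}$, whereas all triangulations of $n$ points can be counted in time $n^{O(\sqrt n)}$.
\end{abstract}

\section{Introduction}

Take $n$ points in $\R^2$, lift each to a height of our choice, and project the lower convex hull back to the plane. How many different triangulations can we obtain, and how quickly can we compute this number?

The published hardness results on counting planar triangulations that we know of need more input than a point set. Eppstein~\cite{Eppstein} proved \#P-completeness for polygons with holes, where some edges are prescribed. Chambers, Ophelders, Schenfisch, and Sollberger~\cite{COSS} proved \#P-hardness with no prescribed edges, but with the degree of each vertex prescribed in the four cardinal directions. In both proofs, the extra input holds the gadgets in place. For a bare point set there are algorithms much faster than enumeration. The triangulations can be counted in time $n^{O(\sqrt n)}$~\cite{MM}, and in polynomial time if the number of convex layers is bounded~\cite{ABCR}.

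The triangulations in our opening question are called \emph{regular}. They are dual to power diagrams, and they carry the weighted alpha complexes used in topological data analysis~\cite{Edelsbrunner}. Gelfand, Kapranov, and Zelevinsky~\cite{GKZ} showed that they are the vertices of a polytope, the \emph{secondary polytope}; see~\cite{DRS} for background. Their number is usually computed by listing them~\cite{MII,HSYY,JJK}. In the plane this always takes exponential time, as $n$ points in general position have at least as many regular triangulations as a convex $n$-gon~\cite{FS}. We know of no earlier hardness result for counting them in any fixed dimension.

We show that counting regular triangulations is \#P-complete when the input is just a planar point set (Theorem~\ref{thm:main}). We also show that listing is optimal up to the base of the exponential, unless the counting exponential time hypothesis (\#ETH) fails (Theorem~\ref{thm:eth}). Both statements hold whether or not all points must be used, and both hold for the facets of the secondary polytope. All our instances of a given size have the same order type and only two convex layers. So they all have the same triangulations, these are easy to count, and the difficulty comes from regularity alone. For the same reason, our results say nothing about the complexity of counting all triangulations.

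The construction grows out of a classical example. Two concentric triangles with parallel sides have two twisted triangulations that are not regular, and a generic perturbation makes exactly one of them regular~\cite{CH,Santos}. We replace the triangles by large polygons and double some of the outer vertices. This gives exponentially many twisted triangulations, each of which is regular or not according to whether a product of local ratios exceeds one. We encode exact covers in these products using primes, as in the standard reduction to \textsf{subset product}~\cite{GJ}. We force no edges. Instead, we prove that the regularity of every other triangulation does not depend on the ratios, so that all others cancel when we compare four point sets. The proof uses the duality between stresses and expansive motions, familiar from rigidity theory~\cite{CDR}.

\section{Preliminaries}

Throughout, $P$ is a finite set of points in the plane, no three collinear, and $\hull(P)$ is the boundary cycle of its convex hull. Points not on this cycle are \emph{interior}. The \emph{order type} of a labeled point set records the orientation of every triple.

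A \emph{subdivision} of $P$ is a plane straight-line graph on a subset of $P$ that contains $\hull(P)$, has no isolated vertices, and has convex polygons as its bounded faces. Its edges outside $\hull(P)$ are its \emph{inner edges}. It is a \emph{triangulation} if these faces are triangles, and it is \emph{full} if it uses every point of $P$. As labeled graphs, the subdivisions of $P$ depend only on the order type.

\begin{definition}[Regular Subdivision]
A subdivision is \emph{regular} if its bounded faces are exactly the maximal regions on which some convex function on the convex hull of $P$ is affine.
\end{definition}

A \emph{stress} of a subdivision assigns a real number $\omega_{pq}$ to each inner edge $pq$, such that
\[
\sum_{q}\omega_{pq}(q-p)=0\qquad\text{at each of its interior vertices $p$.}
\]
The stresses form a vector space. For a continuous function that is affine on each face, the gradient jumps across $pq$ by a multiple of $q-p$ rotated through a right angle, and these multiples form a stress. This is Maxwell's correspondence; see~\cite{Aurenhammer}.

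\begin{property}\label{prop:maxwell}
The continuous functions that are affine on each face, modulo affine functions, correspond linearly and bijectively to the stresses. A subdivision is regular if and only if it has a stress that is positive on all inner edges.
\end{property}

The normal fan of the secondary polytope groups height vectors by two pieces of data: the regular subdivision $S$ that they induce, and the set $Y$ of points that they lift strictly above the lower hull~\cite{GKZ,DRS}. Here $Y$ can be any set of points not used by $S$. By Property~\ref{prop:maxwell}, the cone of $(S,Y)$, modulo affine functions, has dimension $|Y|$ plus the dimension of the stress space of~$S$. Call $S$ \emph{coarse} if it is regular and its stress space is one-dimensional. Facets correspond to one-dimensional cones, so we obtain the following.

\begin{property}\label{prop:facets}
The number of facets of the secondary polytope of $P$ is the number of coarse subdivisions plus the number of interior points.
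\end{property}

\section{Expansive Motions}

A \emph{motion} of a subdivision assigns a vector $u_p\in\R^2$ to each of its vertices $p$, with $u_p=0$ on $\hull(P)$. A vertex \emph{moves} if $u_p\neq0$. The \emph{strain} of a segment $pq$ is
\[
\det(u_q-u_p,\;q-p).
\]
If we rotate the vectors $u_p$ counterclockwise through a right angle and treat them as velocities, then the strain is the rate of change of $|q-p|^2/2$. A motion is \emph{expansive} if every edge has nonnegative strain, and it is a \emph{flex} if every edge has zero strain.

Let $M$ be the matrix that maps a motion to the strains of the inner edges. Then $\omega$ is a stress exactly when $M^{\mathsf T}\omega=0$. Comparing the two kernels gives
\begin{equation}\label{eq:dim}
\dim(\text{stresses})=\#\text{inner edges}-2\cdot\#\text{interior vertices}+\dim(\text{flexes}).
\end{equation}

\begin{lemma}[Duality]\label{lem:duality}
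Let $S$ be a subdivision.
\begin{enumerate}
\item If $u$ is an expansive motion and $\omega$ is a nonnegative stress, then every edge with positive stress has zero strain.
\item We can choose such $u$ and $\omega$ so that every inner edge has positive stress or positive strain.
\item $S$ is regular if and only if every expansive motion is a flex.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim follows from $\omega^{\mathsf T}Mu=0$. The second is Tucker's theorem~\cite{Tucker}: for every real matrix $M$ there are $u$ and $\omega\ge0$ with $Mu\ge0$, $M^{\mathsf T}\omega=0$, and $Mu+\omega>0$. The third follows from the first two and Property~\ref{prop:maxwell}.
\end{proof}

\section{\#P-Hardness of an Auxiliary Problem}

Our instances have a size parameter $k$. We write
\[
m=2k,\qquad N=4k+2,\qquad \eps=m^{-c},
\]
where the integer $c\ge2$ is an absolute constant that we fix in Section~\ref{sec:points}. We assume that $k$ exceeds a suitable absolute constant, since smaller instances can be solved by brute force. We call $1,\dots,N$ the \emph{positions} and read them cyclically. The positions in $X=\{2,4,\dots,2k\}$ are the \emph{switches}. No two switches are consecutive.

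\begin{definition}[Tunings and Settings]
A \emph{tuning} assigns a pair $(a_i,b_i)\in[1,1+\eps]^2$ to each position $i$, with $a_i>b_i$ at every switch. A \emph{setting} is a subset $x\subseteq X$. Its \emph{gain} is
\[
\Gamma(x)=\prod_{i=1}^N\rho_i(x),\qquad\text{where}\qquad
\rho_i(x)=\begin{cases}b_i/a_i&\text{if } i\in X\setminus x,\\ a_i/b_i&\text{otherwise.}\end{cases}
\]
A setting is \emph{balanced} if its gain is $1$.
\end{definition}

The auxiliary problem is to count the balanced settings of a tuning. We reduce to it from counting \emph{exact covers}, that is, subfamilies of a set family that partition the ground set. The perfect matchings of a graph are the exact covers by its edges, and counting them is \#P-hard~\cite{Valiant}.

\begin{lemma}\label{lem:aux}
Given a family of $k$ sets of size at most three, we can compute in polynomial time a tuning whose balanced settings are in bijection with the exact covers of their union. Its entries have a common denominator $D=m^{O(1)}$, and some position has the pair $(1,1)$.
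\end{lemma}
\begin{proof}
The union has at most $3k$ elements. Give each element $y$ its own prime $\pi_y$ in $(8/\eps,16/\eps]$. There are enough primes by the prime number theorem, and a sieve finds them. Let $\deg y\ge1$ be the number of sets containing $y$. We first assign pairs of integers to the positions.
\begin{itemize}
\item Each set $F$ gets one switch, with the pair $\bigl(\prod_{y\in F}\pi_y,\ \prod_{y\in F}(\pi_y-1)\bigr)$. We take all sets to be nonempty.
\item Each element $y$ gets $|\deg y-2|$ positions that are not switches. Their pair is $(\pi_y,\pi_y-1)$ if $\deg y>2$, and $(\pi_y-1,\pi_y)$ if $\deg y=1$.
\item All remaining positions get $(1,1)$.
\end{itemize}
The second step uses at most $\sum_y\deg y\le3k$ of the $3k+2$ available positions.

Let $D=2^{15}\eps^{-4}$. Multiply each pair by $\lceil D/\mu\rceil/D$, where $\mu\le2^{12}\eps^{-3}$ is its smaller entry. This preserves its ratio. The smaller entry now lies in $[1,1+\eps/8]$, and the larger one is at most $(1+\eps/8)^4\le1+\eps$. So we have a tuning.

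View a setting $x$ as a subfamily, in which $y$ is covered $\deg_x y$ times. Then
\[
\Gamma(x)=\prod_y\Bigl(\frac{\pi_y}{\pi_y-1}\Bigr)^{(2\deg_x y-\deg y)+(\deg y-2)}
=\prod_y\Bigl(\frac{\pi_y}{\pi_y-1}\Bigr)^{2(\deg_x y-1)}.
\]
If some exponent is nonzero, then the largest $\pi_y$ with a nonzero exponent cannot cancel. Hence $x$ is balanced if and only if every element is covered exactly once.
\end{proof}

\section{Tunings to Point Sets}\label{sec:points}

In this section, we turn a tuning $\tau$ into a point set $P_\tau$, and each setting into a subdivision of $P_\tau$ whose expansive motions are governed by its gain.

\subsection{Constructing the Point Set}

\paragraph{The Inner Polygon}
The interior points do not depend on the tuning. They form a convex polygon, and each carries a vector along which its hull neighbors will be placed.

\begin{construction}[Inner Polygon]\label{cons:polygon}
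Let $V$ consist of $p_j=(j,j^2)$ for $-m\le j\le m$ and the point $z=(0,m^4)$. Then $p_{-m},\dots,p_m,z$ are the $N$ vertices of a convex polygon in counterclockwise order, and we also call them $v_1,\dots,v_N$. The segments $v_iv_{i+1}$ are the \emph{sides}. Put
\[
o=\Bigl(\frac14,\frac{m^4}{2}\Bigr),\qquad t_{p_j}=(3j^2,\,4j^3-j),\qquad t_z=(\beta,0),\qquad\beta=\frac{3m^4+m^2-1}{m^2-1},
\]
and note that $3m^2<\beta<4m^2$. For $v\in V$, let $w_v=v-o+m^{-3}t_v$.
\end{construction}

For distinct $v,v'\in V$, define
\[
d(v,v')=\det(w_v,\,v'-v),\qquad s(v,v')=\det(w_{v'}-w_v,\,v'-v).
\]
Thus $s$ is the strain under the vectors $w_v$. The term $v-o$ contributes nothing to it, and expanding gives
\begin{equation}\label{eq:strain}
\begin{aligned}
s(p_j,p_l)&=-m^{-3}(l-j)^2\bigl((l-j)^2-1\bigr),\\
s(p_j,z)&=m^{-3}(m^2-j^2)(j^2+m^2\beta).
\end{aligned}
\end{equation}
So $s$ vanishes on the sides, is positive on the diagonals at $z$, and is negative on all other diagonals. Expanding $d$ gives
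\begin{equation}\label{eq:offset}
\begin{aligned}
d(p_j,p_l)&=(l-j)\bigl(m^4/2+O(m^2)\bigr),\\
d(p_j,z)&=(2j-1)m^4/4+O(m^3),\\
d(z,p_j)&=-(2j-1)m^4/4+O(m^3).
\end{aligned}
\end{equation}
In particular, $d(v,v')$ and $d(v',v)$ are nonzero and have opposite signs. Call $(v,v')$ an \emph{arc} if $d(v,v')>0$. The arcs are $(p_j,p_l)$ for $j<l$, $(p_j,z)$ for $j\ge1$, and $(z,p_j)$ for $j\le0$. They include all sides, directed counterclockwise. The \emph{ratio} of an arc is
\[
r(v,v')=\frac{\det(w_{v'},v'-v)}{\det(w_v,v'-v)}=1+\frac{s(v,v')}{d(v,v')}>0.
\]
Every side has ratio $1$. The purpose of Construction~\ref{cons:polygon} is that the ratios along any other cycle have a product bounded away from $1$.

\begin{lemma}[Gap]\label{lem:gap}
Let $C$ be a simple directed cycle of arcs other than $v_1v_2\cdots v_N$. Then
\[
\Bigl|\sum_{(v,v')\in C}\log r(v,v')\Bigr|\ge m^{-7}.
\]
\end{lemma}
\begin{proof}
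The cycle visits $z$ and then some of the points $p_j$ in increasing order. By~\eqref{eq:strain} and~\eqref{eq:offset}, an arc $(p_j,p_{j+\ell})$ contributes $-(2+o(1))\,\ell(\ell^2-1)m^{-7}$, uniformly in $j$ and $\ell$. The values of $\ell$ sum to at most $2m$, so these arcs together contribute between $-17m^{-4}$ and $0$.

Suppose both arcs at $z$ are sides. Then some arc has $\ell\ge2$, and the total is at most $-m^{-7}$.

Otherwise, some arc joins $z$ to a point $p_j$ with $|j|<m$. It has $s\ge m^{-3}(2m-1)\cdot3m^4$ and $d\le m^5$, so its ratio is at least $1+3m^{-3}$. The other arc at $z$ has ratio at least $1$. The total is then at least $m^{-3}-17m^{-4}\ge m^{-7}$.
\end{proof}

\paragraph{The Hull}
Since the sides are arcs, $w_{v_i}$ has positive determinant with both $v_i-v_{i-1}$ and $v_{i+1}-v_i$. We can therefore write
\[
w_{v_i}=f_i-g_i,
\]
where $f_i$ is a positive multiple of $v_i-v_{i-1}$ and $g_i$ is a positive multiple of $v_{i+1}-v_i$. By convexity,
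\begin{equation}\label{eq:tangent}
\det(f_i,g_i)>0\qquad\text{and}\qquad\det(f_i+g_i,\,v_l-v_i)>0\quad\text{for all } l\ne i.
\end{equation}

\begin{construction}[Point Set]\label{cons:points}
For a tuning $\tau$, the set $P_\tau$ consists of $V$ and the \emph{anchors}
\begin{align*}
h_i^+&=v_i+\eps(a_if_i-b_ig_i)&&\text{for every position $i$,}\\
h_i^-&=v_i+\eps(b_if_i-a_ig_i)&&\text{for every switch $i$.}
\end{align*}
It has $9k+4$ points. \emph{Cluster $i$} consists of $v_i$ and its one or two anchors. A \emph{spoke} is a segment from $v_i$ to one of its own anchors.
\end{construction}

\paragraph{Precision}
The coordinates of all $v_i$, $w_{v_i}$, $f_i$, and $g_i$ have size $m^{O(1)}$ and a common denominator $m^{O(1)}$. For $f_i$ and $g_i$, this holds because $\det(v_i-v_{i-1},v_{i+1}-v_i)=2$ at all but three positions. Hence every nonzero determinant formed from these vectors, their sums, or their differences has absolute value at least $m^{-O(1)}$.

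Write $y\approx y'$ if $|y-y'|\le\eps\,m^{O(1)}$, where the exponent is independent of $c$ and of the tuning. For example, $h_i^\pm\approx v_i$ and $(h_i^\pm-v_i)/\eps\approx w_{v_i}$. We use a fixed number of estimates of this kind. We fix $c$ so large that each of their errors is smaller than $m^{-7}$ and smaller than all the nonzero determinants just mentioned, in absolute value. A quantity that is $\approx$ such a determinant then has the same sign.

\begin{lemma}[Order Type]\label{lem:ordertype}
The set $P_\tau$ is in general position, and its order type does not depend on~$\tau$. Its hull vertices are the anchors. They appear counterclockwise in order of position, with $h_i^-$ just before $h_i^+$.
\end{lemma}
\begin{proof}
Three points from different clusters are oriented like the corresponding points of $V$. For the other triples, let $q$ lie in a cluster $l\neq i$. Then
\begin{align*}
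\det(h_i^\pm-v_i,\;q-v_i)/\eps&\approx d(v_i,v_l)\ne0,\\
\det(h_i^+-h_i^-,\;q-h_i^-)/\bigl(\eps(a_i-b_i)\bigr)&\approx\det(f_i+g_i,\,v_l-v_i)>0,\\
\det(h_i^+-h_i^-,\;v_i-h_i^-)&=\eps^2(a_i^2-b_i^2)\det(f_i,g_i)>0.
\end{align*}
This determines the order type. Together with $d(v_i,v_{i+1})>0>d(v_{i+1},v_i)$, these signs put all other points to the left of the line from each anchor to the next.
\end{proof}

\subsection{Mapping Settings to Webs}

\begin{definition}[Web]
The \emph{web} $W_x$ of a setting $x$ consists of $\hull(P_\tau)$, all sides, and one spoke at each $v_i$. The spoke is $v_ih_i^-$ if $i\in X\setminus x$, and $v_ih_i^+$ otherwise. See Figure~\ref{fig:web}.
\end{definition}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.95]
\foreach \s in {0,1}{
\begin{scope}[xshift=\s*6cm]
\draw (78:2.1)--(102:2.1)--(162:2.1)--(234:2.1)--(306:2.1)--(18:2.1)--cycle;
\draw[thick] (90:0.9)--(162:0.9)--(234:0.9)--(306:0.9)--(18:0.9)--cycle;
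\draw[thick] (90:0.9)--(102:2.1);
\foreach \a in {162,234,306,18}{\draw[thick] (\a:0.9)--(\a:2.1);}
\foreach \a in {90,162,234,306,18}{\fill (\a:0.9) circle (1.8pt);}
\foreach \a in {78,102,162,234,306,18}{\fill (\a:2.1) circle (1.8pt);}
\end{scope}}
\node at (76:2.45) {$h_i^-$};
\node at (104:2.45) {$h_i^+$};
\node at (90:0.52) {$v_i$};
\node at (234:0.58) {$z$};
\begin{scope}[xshift=6cm,blue,dashed,thick]
\draw (162:0.9)--(102:2.1) (234:0.9)--(162:2.1) (306:0.9)--(234:2.1)
(18:0.9)--(306:2.1) (90:0.9)--(18:2.1) (90:0.9)--(78:2.1)
(234:0.9)--(90:0.9) (234:0.9)--(18:0.9);
\end{scope}
\end{tikzpicture}
\caption{Schematic, with a single switch $i\in x$. (Left) The web $W_x$. (Right) A forward triangulation with setting $x$.}
\label{fig:web}
\end{figure}

The spokes are short and point out of the inner polygon, so $W_x$ is plane. Each spoke makes an angle less than $\pi$ with both incident sides, so $W_x$ is a subdivision. Its bounded faces are the inner polygon and $N$ \emph{outer faces}, one along each side. Each switch has an anchor without a spoke, which makes one neighboring outer face a pentagon. As no two switches are consecutive, there are exactly $k$ such pentagons. The other outer faces are quadrilaterals.

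A diagonal of a face of $W_x$ is a spoke, a segment between two anchors, or one of the following \emph{braces}.
\begin{itemize}
\item A \emph{forward brace} joins some $v_{i+1}$ to an anchor of $v_i$, or is a diagonal of the inner polygon at~$z$.
\item A \emph{backward brace} joins some $v_i$ to an anchor of $v_{i+1}$, or is a diagonal of the inner polygon not at $z$.
\end{itemize}

Write a motion of $W_x$ as $u_{v_i}=O_if_i-I_ig_i$, with real coefficients $I_i$ and $O_i$. Since $s$ vanishes on the sides, the strain of $v_iv_{i+1}$ is $d(v_i,v_{i+1})(I_{i+1}-O_i)$. The strains of $v_ih_i^+$ and $v_ih_i^-$ are, respectively,
\begin{equation}\label{eq:spoke}
\eps\det(f_i,g_i)(b_iO_i-a_iI_i)\qquad\text{and}\qquad\eps\det(f_i,g_i)(a_iO_i-b_iI_i).
\end{equation}
So the motion is expansive on $W_x$ if and only if
\begin{equation}\label{eq:cycle}
O_i\ge\rho_i(x)\,I_i\qquad\text{and}\qquad I_{i+1}\ge O_i\qquad\text{for all $i$.}
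\end{equation}
Call a motion \emph{forward} if some positive multiple of it has all coefficients in $[(1+\eps)^{-N},(1+\eps)^N]$. Call it \emph{backward} if its negative is forward.

\begin{lemma}[Motions of a Web]\label{lem:web}
Let $x$ be a setting.
\begin{enumerate}
\item A forward motion has positive strain on forward braces and negative strain on backward braces. For a backward motion, the signs are reversed.
\item Let $u\ne0$ be an expansive motion of $W_x$. Then either $u$ is forward and $\Gamma(x)\le1$, or $u$ is backward and $\Gamma(x)\ge1$.
\item If $\Gamma(x)\le1$, then $W_x$ has a forward expansive motion with positive strain on $v_ih_i^-$ for all $i\in x$. If $\Gamma(x)\ge1$, then it has a backward expansive motion with positive strain on $v_ih_i^+$ for all $i\in X\setminus x$.
\item $W_x$ is regular if and only if $\Gamma(x)=1$. In that case, its space of flexes is one-dimensional.
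\end{enumerate}
\end{lemma}
\begin{proof}
For the first claim, scale a forward motion so that $u_v\approx w_v$ for all $v\in V$. A diagonal $vv'$ of the inner polygon then has strain $\approx s(v,v')$, whose sign is given by~\eqref{eq:strain}. A segment from $v_{i+1}$ to an anchor of $v_i$ has strain $\approx-d(v_{i+1},v_i)>0$. A segment from $v_i$ to an anchor of $v_{i+1}$ has strain $\approx-d(v_i,v_{i+1})<0$.

For the second claim, consider the cyclic sequence $I_1,O_1,\dots,I_N,O_N$. For any two of its terms $y$ and $y'$, chaining~\eqref{eq:cycle} gives $y'\ge\gamma y$ and $y\ge\gamma' y'$ with $\gamma,\gamma'\in[(1+\eps)^{-N},(1+\eps)^N]$. Some term is nonzero, so all terms have its sign, and their ratios lie in this interval. Thus $u$ is forward or backward. Chaining once around the cycle gives $I_1\ge\Gamma(x)I_1$, which yields the condition on $\Gamma(x)$.

For the third claim, take $I_1=1$ in the forward case and $I_1=-1$ in the backward case. Define the other coefficients by equality in~\eqref{eq:cycle}, except on the side $v_Nv_1$. The strain of that side is a positive multiple of $(1-\Gamma(x))I_1\ge0$, so the motion is expansive. The signs on the unused spokes follow from~\eqref{eq:spoke} and $a_i>b_i$.

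For the last claim, if $\Gamma(x)\neq1$, then the motion just constructed is not a flex. If $\Gamma(x)=1$, then a strict inequality in~\eqref{eq:cycle} would give $I_1>I_1$. So every expansive motion is a flex, and the flexes are parameterized by $I_1$. Now apply Lemma~\ref{lem:duality}(3).
\end{proof}

\section{Mapping Balanced Settings to Regular Subdivisions}

By Lemma~\ref{lem:ordertype}, all sets $P_\tau$ with the same $k$ have the same subdivisions. We now determine for which of them regularity depends on $\tau$.

\subsection{Subdivisions without a Web}

\begin{lemma}[Stressed Vertices Do Not Move]\label{lem:rest}
Let $S$ be a subdivision of $P_\tau$ that contains no web. Let $u$ be an expansive motion and $\omega$ a nonnegative stress of $S$. Then no endpoint of an edge with positive stress moves.
\end{lemma}
\begin{proof}
Call an edge \emph{stressed} if its stress is positive. Stressed edges have zero strain by Lemma~\ref{lem:duality}(1). Let $U\subseteq V$ be the set of moving vertices that are incident to a stressed edge, and suppose that $U$ is nonempty.

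Let $v=v_i\in U$. By~\eqref{eq:tangent}, every point $q$ outside cluster $i$ satisfies $\det(f_i+g_i,q-v)>0$. The stress is in equilibrium at $v$, so some spoke $vh$ is stressed. Since this spoke has zero strain,
\[
u_v=\lambda_v\tilde w_v,\qquad\text{where }\lambda_v\ne0\text{ and }\tilde w_v=(h-v)/\eps\approx w_v.
\]
Fix such a spoke for each $v\in U$.

Equilibrium also gives $\sum_q\omega_{vq}\det(\tilde w_v,q-v)=0$. The spoke cannot be the only stressed edge at $v$, and by general position every other stressed edge contributes a nonzero term. So some stressed edge $vq$ has $\det(\tilde w_v,q-v)>0$. Its strain is zero, and hence
\[
\det(u_q,\,q-v)=\lambda_v\det(\tilde w_v,\,q-v)\ne0.
\]
Therefore $q\in U$. Moreover, $(v,q)$ is an arc, because $\det(\tilde w_v,q-v)\approx d(v,q)$, and
\[
\frac{\lambda_v}{\lambda_q}=\frac{\det(\tilde w_q,\,q-v)}{\det(\tilde w_v,\,q-v)}\approx r(v,q).
\]

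Every vertex of $U$ thus has an arc to another vertex of $U$ along a stressed edge. Following these arcs, we find a simple directed cycle $C$. The quotients $\lambda_v/\lambda_q$ along $C$ multiply to $1$, so $\sum_{C}\log r\approx0$. By Lemma~\ref{lem:gap}, $C$ is the whole inner polygon. Then $S$ contains all sides and a spoke at each vertex of $V$, so it contains a web, a contradiction.
\end{proof}

\begin{lemma}[Independence of the Tuning]\label{lem:stable}
Let $S$ be a subdivision that contains no web. If $S$ is regular for one tuning, then it is regular for every tuning. The same holds for being coarse.
\end{lemma}
\begin{proof}
The tunings form a convex set, on which $P_\tau$ depends continuously. For the first claim, it therefore suffices to show that regularity and nonregularity are both open conditions.

Suppose $S$ is regular for $\tau$. It has a positive stress, so by Lemma~\ref{lem:rest} its only expansive motion is zero. The same holds for all nearby tunings, because a limit of expansive motions of norm one is an expansive motion of norm one. By Lemma~\ref{lem:duality}(3), $S$ is regular for these tunings.

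Suppose $S$ is not regular for $\tau$, and choose $u$ and $\omega$ by Lemma~\ref{lem:duality}(2). Some edge has positive strain, since otherwise $\omega$ would be positive. By Lemma~\ref{lem:rest}, each edge either has positive strain or has no moving endpoint. Both conditions persist for the same vectors $u_p$ under a small change of $\tau$. So $S$ is not regular for nearby tunings.

Finally, we saw that a regular $S$ has no nonzero flex. By~\eqref{eq:dim}, the dimension of its stress space then depends only on its graph.
\end{proof}

\subsection{Subdivisions with a Web}

Let $n_>(\tau)$ and $n_<(\tau)$ be the numbers of settings with gain greater than $1$ and less than $1$. We say that a count $R(P)$ is \emph{governed by $(A,B)$} if
\[
R(P_\tau)=K+A\,n_>(\tau)+B\,n_<(\tau)\qquad\text{for all tunings $\tau$,}
\]
where $K$ depends only on $k$. We will not need to know $K$. Let $C_j$ denote the $j$th Catalan number.

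\begin{lemma}[Triangulations]\label{lem:tri}
The number of regular triangulations and the number of full regular triangulations are both governed by $(2^k,\,2^kC_{2m-1})$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:stable}, the triangulations without a web contribute a constant to either count. Let $T$ be a triangulation that contains a web. Then $T$ is full.

Call $T$ \emph{forward} if it has no backward brace. Its setting is then the set of switches $i$ with $v_ih_i^+\in T$. Call $T$ \emph{backward} if it has no forward brace. Its setting is then the set of switches $i$ with $v_ih_i^-\notin T$. In either case $T$ contains the web of its setting. It cannot be both forward and backward, because it contains a diagonal of the inner polygon.

We claim that $T$ is nonregular if and only if it is forward and its setting has gain at most $1$, or it is backward and its setting has gain at least $1$. If $T$ is nonregular, then it has a nonzero expansive motion, which is expansive on every web in $T$. Parts~(1) and~(2) of Lemma~\ref{lem:web} give the stated condition. Conversely, let $T$ be forward with setting $x$ and $\Gamma(x)\le1$. Each edge of $T$ outside $W_x$ is a forward brace, a spoke $v_ih_i^-$ with $i\in x$, or a segment between anchors. The forward motion of Lemma~\ref{lem:web}(3) is therefore expansive on $T$. It has positive strain on the braces, so $T$ is nonregular. The backward case is symmetric.

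It remains to count, face by face, the forward and backward triangulations with a given setting~$x$. A forward one must triangulate the inner polygon by the fan at $z$. In the outer face along $v_iv_{i+1}$, it may use exactly the diagonals not incident to $v_i$. This leaves one triangulation of a quadrilateral and two of a pentagon, for a total of $2^k$.

A backward one may use exactly the diagonals of that outer face not incident to $v_{i+1}$, which again gives $2^k$ choices in total. In the inner polygon it cuts off $z$ and triangulates the remaining convex $(2m+1)$-gon freely, in $C_{2m-1}$ ways.

So a setting contributes $2^k$ regular triangulations of these two kinds if its gain exceeds $1$, $2^kC_{2m-1}$ if its gain is less than $1$, and none if it is balanced. All other triangulations with a web are regular for every tuning.
\end{proof}

\begin{lemma}[Facets]\label{lem:facets}
The number of facets of the secondary polytope is governed by
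\[
\bigl(N+k+2m-2,\ \ N+k+m(2m-1)-1\bigr).
\]
\end{lemma}
\begin{proof}
By Property~\ref{prop:facets} and Lemma~\ref{lem:stable}, it suffices to count the coarse subdivisions $S$ that contain a web. A web has $N$ interior vertices and $2N$ inner edges. By~\eqref{eq:dim}, $S$ has at most one further edge, and if it has one, then it has no nonzero flex. We go through the possibilities using Lemma~\ref{lem:web}. Brackets denote indicator values.
\begin{itemize}
\item $W_x$ itself is coarse if and only if $\Gamma(x)=1$.
\item Adding a segment between two anchors changes neither the expansive motions nor the flexes. If the result is regular, then it has a nonzero flex, so it is not coarse.
\item Adding a brace leaves no nonzero flex. With a forward brace, the result is coarse if and only if $\Gamma(x)>1$. With a backward brace, it is coarse if and only if $\Gamma(x)<1$.
\item Adding a spoke gives $W_x\cup W_{x'}$, where $x'=x\setminus\{i\}$ for some $i\in x$. Here $\Gamma(x')<\Gamma(x)$. By~\eqref{eq:spoke}, a flex has $I_i=O_i=0$, so it is zero. By Lemma~\ref{lem:web}(2) and~(3), a nonzero expansive motion exists if and only if $\Gamma(x)\le1$ or $\Gamma(x')\ge1$. So this subdivision contributes
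\[
[\Gamma(x')<1<\Gamma(x)]=[\Gamma(x)>1]+[\Gamma(x')<1]-1.
\]
\end{itemize}
The faces of $W_x$ have $(N+k-|x|)+(2m-1)$ forward braces and $(N+|x|)+m(2m-1)$ backward braces as diagonals. In the last case above, $x$ is the larger setting $|x|$ times and the smaller setting $k-|x|$ times. Up to an additive constant, the total is therefore
\[
(2^k-n_>-n_<)+(N+k+2m-1)\,n_>+\bigl(N+k+m(2m-1)\bigr)\,n_<.\qedhere
\]
\end{proof}

\subsection{Recovering the Number of Balanced Settings}

\begin{theorem}\label{thm:main}
For a planar point set in general position, each of the following is \#P-complete to compute under Turing reductions:
\begin{enumerate}
\item the number of regular triangulations, that is, of vertices of the secondary polytope;
\item the number of full regular triangulations;
\item the number of facets of the secondary polytope.
\end{enumerate}
This holds even for sets with two convex layers, integer coordinates polynomial in the number of points, and a single order type for each number of points.
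\end{theorem}
\begin{proof}
By Property~\ref{prop:maxwell}, regularity and coarseness can be tested by linear programming and a rank computation. With Property~\ref{prop:facets}, this puts all three problems in \#P.

Let $G$ be a graph with $k$ edges and no isolated vertex. Let $\tau$ be the tuning of Lemma~\ref{lem:aux} whose balanced settings correspond to the perfect matchings of $G$. We define three more tunings.
\begin{itemize}
\item $\bar\tau$ arises from $\tau$ by swapping $a_i$ and $b_i$ at every position that is not a switch. The gain of $x$ under $\bar\tau$ is the reciprocal of the gain of $X\setminus x$ under $\tau$. So $n_>$ and $n_<$ are exchanged.
\item $\sigma$ has the pair $(1+\eps,1)$ at every position. All its gains exceed $1$, because fewer than half of the positions are switches.
\item $\bar\sigma$ arises from $\sigma$ by the same swap. All its gains are less than $1$.
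\end{itemize}
Let $R$ be any of the three counts. By Lemmas~\ref{lem:tri} and~\ref{lem:facets}, it is governed by an explicit pair $(A,B)$ of positive integers. The unknown constant $K$ cancels in
\[
R(P_\sigma)+R(P_{\bar\sigma})-R(P_\tau)-R(P_{\bar\tau})=(A+B)\bigl(2^k-n_>(\tau)-n_<(\tau)\bigr).
\]
The last factor is the number of balanced settings of $\tau$. Four evaluations of $R$ thus give the number of perfect matchings of $G$.

By Lemma~\ref{lem:ordertype}, the four sets have two convex layers and an order type that depends only on~$k$. Their coordinates have size $m^{O(1)}$ and a common denominator $m^{O(1)}$. Scaling makes them integers of polynomial size and does not affect regularity.
\end{proof}

The hypothesis \#ETH~\cite{DHMTW} states that, for some $\gamma>0$, no deterministic algorithm counts the satisfying assignments of 3-CNF formulas with $\nu$ variables in time $O(2^{\gamma\nu})$. Curticapean~\cite{Curticapean} showed that, under \#ETH, the perfect matchings of graphs with $\nu$ vertices and $O(\nu)$ edges cannot be counted in time $2^{o(\nu)}$.

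\begin{theorem}\label{thm:eth}
For $n$ points, each count in Theorem~\ref{thm:main} can be computed in time $2^{O(n)}$ times a polynomial in the input length. Unless \#ETH fails, none can be computed in time $2^{o(n)}$, even on the restricted sets of Theorem~\ref{thm:main}.
\end{theorem}
\begin{proof}
There are at most $30^n$ full triangulations~\cite{SS}, and they can be listed in polynomial time each~\cite{AF}. Every subdivision is given by a subset of the at most $3n$ edges of one of them. So we can list and test all subdivisions within the stated time. For the lower bound, the reduction above maps a graph with $k$ edges to four sets of $9k+4$ points, in polynomial time.
\end{proof}

The construction also shows that it is hard to tell whether moving the points changes their regular triangulations.

\begin{corollary}
Given two labeled planar point sets with the same order type and with rational coordinates written in binary, it is coNP-complete to decide whether they have the same regular triangulations.
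\end{corollary}
\begin{proof}
A triangulation that is regular for exactly one of the sets certifies a negative answer. For hardness, apply Lemma~\ref{lem:aux} to an instance of the NP-complete problem \textsf{exact cover by 3-sets}~\cite{GJ}, obtaining a tuning $\tau$. Every gain is a quotient of positive integers of size at most $(2D)^N$. So a gain below $1$ is at most $1-\delta$, where $\delta=(2D)^{-N}$.

Obtain $\tau'$ by replacing one pair $(1,1)$ by $(1+\delta,1)$. The balanced settings now have gain greater than $1$, and every other gain stays on its side of $1$. By Lemma~\ref{lem:stable} and the proof of Lemma~\ref{lem:tri}, the sets $P_\tau$ and $P_{\tau'}$ have the same regular triangulations if and only if there is no exact cover.
\end{proof}

\section{Discussion}

Counting the vertices or the facets of the secondary polytope is \#P-complete in the plane, and takes time $2^{\Theta(n)}$ under \#ETH. This determines for which fixed dimensions the problems are \#P-hard. For points on a line, the secondary polytope is combinatorially a cube. Taking a pyramid over a point set preserves the combinatorics of its secondary polytope~\cite{DRS}, so hardness passes to every dimension above two, although not in general position.

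The exponential lower bound is possible because regularity is a global condition. Whether a graph is a triangulation can be checked face by face, which is what separator algorithms exploit. Whether a web is regular depends on a single product around a cycle, and that product can carry linearly many bits.

Our reduction subtracts exact counts, so it gives no hardness of approximation. It would be interesting to know whether regular triangulations can be sampled almost uniformly in polynomial time. Two other natural cases are not covered: the set of all lattice points in a lattice polygon, and point sets in convex position in $\R^3$. Finally, one could combine our setting with that of~\cite{COSS}, and ask how hard it is to recover a triangulation from its directional degrees when it is known to be regular.

\end{document}
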